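\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}

\title[Arbitrary targets and optimal remainder]{Localized asymptotic behavior with arbitrary targets and optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37C45; Secondary: 28A80, 37D35.}
\keywords{Almost additive potential, multifractal analysis, prevalence, ergodic optimization.}

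\begin{document}

\begin{abstract}
Barral and Qu computed the dimension of $\{x:\phi_n(x)/n\to\xi(x)\}$ for an $\R^d$-valued almost additive potential $(\phi_n)$ on a mixing subshift of finite type, under conditions on the range of the continuous target $\xi$. We prove that for all H\"older potentials outside a meagre set of infinite codimension, their variational formula holds simultaneously for all continuous targets, with no condition. For the exceptional potentials, a degenerate case apart, the dimension is not even a Borel function of the target. For every almost additive potential, we also show that their lower bound remains true when the error $o(n)$ in $\phi_n(x)=n\xi(x)+o(n)$ is replaced by an explicit remainder. This remainder is optimal, and it is bounded for H\"older data. We give applications to fixed points in the asymptotic average on conformal repellers and to harmonic measure.
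\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous map of a compact metric space $X$, with set of invariant probability measures $\M(X,T)$. A sequence $\Phi=(\phi_n)_{n\ge1}$ of continuous functions from $X$ to $\R^d$ is an \emph{almost additive potential} if, for some constant $C(\Phi)$,
$$
|\phi_{n+k}-\phi_n-\phi_k\circ T^n|\le C(\Phi)\qquad(n,k\ge1).
$$
Birkhoff sums $S_n\phi=\sum_{k<n}\phi\circ T^k$ have this property, and so do logarithms of norms of products of positive matrices. The averages $\Phi_*(\mu)=\lim_n\frac1n\int\phi_n\,d\mu$, $\mu\in\M(X,T)$, fill a compact convex set $L_\Phi$. For a function $\xi:X\to\R^d$, called the \emph{target}, put
$$
E_\Phi(\xi)=\Big\{x\in X:\lim_{n\to\infty}\frac{\phi_n(x)}n=\xi(x)\Big\}.
$$

Constant targets are the subject of classical multifractal analysis \cite{FFW,BSS,FLW,BD}. Continuous targets were studied by Barral and Qu \cite{BQ} on mixing subshifts of finite type and conformal repellers, and later in \cite{TWWX} for $\beta$-transformations. On a conformal repeller the expected answer is
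\begin{equation}\label{formula}
\dim_HE_\Phi(\xi)=\dim_PE_\Phi(\xi)=\sup\Big\{\frac{h_\mu(T)}{\int\log\|DT\|\,d\mu}:\mu\in\M(X,T),\ \Phi_*(\mu)\in\xi(X)\Big\},
\end{equation}
where, as everywhere below, $\sup\emptyset=\dim\emptyset=0$. The main theorem of \cite{BQ} gives \eqref{formula} in two cases. In the first, $\xi$ takes values in the affine hull of $L_\Phi$, and the supremum is unchanged when $\Phi_*(\mu)$ is restricted to the relative interior of $L_\Phi$. In the second, $d=1$ and $\xi(X)\subset L_\Phi$.

The formula cannot hold for all pairs $(\Phi,\xi)$. On $\{0,1,2\}^\N$, let $\phi_n$ count the letter $2$ and let $\xi(x)=-\operatorname{dist}(x,0^\infty)$. Then $E_\Phi(\xi)$ is a point, while the supremum is positive. Moreover, the boundary of $L_\Phi$ is hard to control: the spectrum may be discontinuous there, even for Lipschitz potentials \cite{Wo}.

We show that such failures are exceptional. For every $d$, and for all H\"older potentials outside a meagre set of infinite codimension, \eqref{formula} holds for \emph{every} continuous $\xi:X\to\R^d$. On repellers the same is true in every class $C^\kappa$, $0<\kappa<\infty$. For the remaining potentials there is no substitute for \eqref{formula}: unless $L_\Phi$ is a point, the map $\xi\mapsto\dim_HE_\Phi(\xi)$ is not Borel.

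We also strengthen the lower bound of \cite{BQ} for all almost additive potentials. Let $\|\Phi\|_n$ and $\|\xi\|_n$ be the largest oscillations of $\phi_n$ and $\xi$ on cylinders of length $n$. The lower bound already holds for the set of points satisfying
$$
\phi_n(x)=n\xi(x)+O\Big(1+\max_{k\le n}\big(\|\Phi\|_k+k\|\xi\|_k\big)\Big),
$$
and neither $\|\Phi\|_k$ nor $k\|\xi\|_k$ can be improved. The term $\|\Phi\|_k$ is a cost of localization: it is needed for some H\"older targets, but never for a constant target interior to $L_\Phi$.

Here are two consequences. First, $x\in J\subset\R^d$ is a fixed point of $g:J\to J$ in the asymptotic average if $\frac1n\sum_{k<n}g^kx\to x$. Barral and Qu ask for the dimension of the set of these points on a general conformal repeller. We obtain it for every mixing conformal repeller, in typical smooth coordinates. Second, for $g(x)=(m_1x_1,\dots,m_dx_d)\bmod1$, the points at which the sums $\sum_{k<n}(g^kx-x)$ stay \emph{bounded} form a dense set of full dimension.

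The result on typical potentials rests on a statement of ergodic optimization: for a typical $\phi$, no nonzero linear combination of its coordinates has a maximizing measure of positive entropy. Such a measure would produce arbitrarily many periodic orbits which are almost tied for the maximum. By convexity, such multiple ties are too rare to occur anywhere in a finite-dimensional family.

Section~\ref{main} contains the definitions and the symbolic results, and Section~\ref{geom} their geometric versions. The proofs occupy the remaining sections.

\section{Definitions and main results on subshifts of finite type}\label{main}

\subsection{Definitions}

\subsubsection{Words, oscillations and metrics}
Let $(\Sigma_A,T)$ be a topologically mixing one-sided subshift of finite type on $m\ge2$ letters. All words are admissible. We write $x|_n=x_1\cdots x_n$, and $[w]$ for the cylinder of a word $w$. We fix a point $x_w$ in each $[w]$, and an integer $p$ such that any two words can be joined by a word of length $p$.

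For a bounded function $f$ put $\|f\|_n=\sup\{|f(x)-f(y)|:x|_n=y|_n\}$, and let $\|\Phi\|_n=\|\phi_n\|_n$. For an almost additive $\Phi$ one has $\|\phi_n\|_\infty=O(n)$ and $\|\Phi\|_n=o(n)$, and $\Phi_*$ is continuous (see \cite[Sections 4.1 and 5.2]{BQ}). A continuous function $\phi$ is identified with the potential $(S_n\phi)_n$. For $0<\theta<1$, $C_\theta$ is the space of real H\"older functions with finite norm $\|f\|_\infty+\sup_n\theta^{-n}\|f\|_n$.

Let $\Psi=(\psi_n)$ be a real almost additive potential with $\max\psi_1+C(\Psi)<0$, and put $\Psi[w]=\sup_{[w]}\exp\psi_{|w|}$. As in \cite{BQ}, dimensions refer to the ultrametric $d_\Psi(x,y)=\Psi[x\wedge y]$, where $x\wedge y$ is the longest common prefix.

\subsubsection{The spectrum and the known bounds}
We denote by $\aff L_\Phi$, $\ri L_\Phi$ and $\partial L_\Phi$ the affine hull, the relative interior and the boundary in $\R^d$. For $\alpha\in L_\Phi$ let
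$$
\D(\alpha)=\sup\Big\{\frac{h_\mu(T)}{-\Psi_*(\mu)}:\mu\in\M(\Sigma_A,T),\ \Phi_*(\mu)=\alpha\Big\},
$$
and for a target $\xi$ let
$$
\overline\D(\xi)=\sup_{\xi(\Sigma_A)\cap L_\Phi}\D,\qquad \D^\circ(\xi)=\sup_{\xi(\Sigma_A)\cap\ri L_\Phi}\D .
$$

\begin{theorem}[{\cite[Theorems 2.2, 2.3 and Section 5.1]{BQ}}]\label{known}\

\begin{enumerate}
\item $E_\Phi(\alpha)$ is nonempty exactly when $\alpha\in L_\Phi$, and then $\dim_HE_\Phi(\alpha)=\D(\alpha)$.
\item If $\xi$ is continuous, then $\dim_PE_\Phi(\xi)\le\overline\D(\xi)$.
\item If in addition $\xi(\Sigma_A)\subset\aff L_\Phi$, then $\dim_HE_\Phi(\xi)\ge\D^\circ(\xi)$.
\end{enumerate}
\end{theorem}

We use only (1) and (2). For a continuous target we define
$$
r_n=1+\max_{k\le n}\big(\|\Phi\|_k+k\|\xi\|_k\big),\qquad
E^*_\Phi(\xi)=\Big\{x:\sup_n\frac{|\phi_n(x)-n\xi(x)|}{r_n}<\infty\Big\}.
$$
Since $r_n=o(n)$, we have $E_\Phi^*(\xi)\subset E_\Phi(\xi)$. If $\phi$ and $\xi$ are H\"older, then $r_n$ is bounded.

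\subsubsection{Typical potentials}
We call $\Phi$ \emph{tame} if every invariant measure $\mu$ with $\Phi_*(\mu)\in\partial L_\Phi$ has zero entropy. This property does not involve $\Psi$.

A Borel subset $\mathcal E$ of a Banach space has \emph{infinite codimension} if there is a random vector $G$, with compactly supported law, such that for every compact set $\K$ of finite upper box dimension, almost surely $(\K+G)\cap\mathcal E=\emptyset$. Taking for $\K$ a point shows that the complement of $\mathcal E$ is prevalent in the sense of \cite{HSY}.

Let $\X$ be a Banach space with a bounded linear map into some $C_\theta$, through which we view its elements as functions on $\Sigma_A$. We call $\X$ \emph{rich} if there is $B\ge2$ with the following property. For each $n\ge1$ there is a set $\G_n\subset\X$ of at most $B^n$ functions, with values in $[0,1]$ and norms at most $B^n$, such that for every $x\in\Sigma_A$:
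\begin{itemize}
\item[(R1)] $\gamma(x)=1$ for some $\gamma\in\G_n$;
\item[(R2)] the union of the sets $\{\gamma>0\}$, over all $\gamma\in\G_n$ with $\gamma(x)>0$, meets at most $B$ cylinders of length $n$.
\end{itemize}
Each $C_\theta$ is rich: take the indicator functions of the cylinders of length $n$.

\subsection{Main results}

\begin{theorem}[\textbf{Localized behavior with a remainder}]\label{speed}
Let $\Phi$ be almost additive and let $\xi:\Sigma_A\to\aff L_\Phi$.
\begin{enumerate}
\item If $\xi$ is continuous, then $\dim_HE^*_\Phi(\xi)\ge\D^\circ(\xi)$, and the closure of $E_\Phi^*(\xi)$ contains $\xi^{-1}(\ri L_\Phi)$.
\item If $\xi$ is a pointwise limit of continuous functions, then $\dim_HE_\Phi(\xi)\ge\D(\xi(x))$ for every continuity point $x$ of $\xi$ with $\xi(x)\in\ri L_\Phi$.
\item If $\alpha\in L_\Phi\setminus\partial L_\Phi$, then $\dim_H\{x:\sup_n|\phi_n(x)-n\alpha|<\infty\}=\D(\alpha)$.
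\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Optimality}]\label{sharp}
Let $\Sigma_A=\{0,1\}^\N$ and $\phi(x)=x_1$. Let $(v_n)$ be a positive sequence with $v_n\nearrow\infty$ and $v_n/n\searrow0$.
\begin{enumerate}
\item There is $\xi:\Sigma_A\to(0,1)$ with $n\|\xi\|_n=O(v_n)$ such that, for every $x$,
$$\limsup_n|S_n\phi(x)-n\xi(x)|/v_n\ge1/2.$$
\item There are a H\"older function $\xi:\Sigma_A\to(0,1)$ and a continuous function $f$, with $L_f=[0,1]$ and $\|S_nf\|_n=O(v_n)$, such that, for every $x$,
$$\limsup_n|S_nf(x)-n\xi(x)|/v_n\ge1/2.$$
\item There is $\xi:\Sigma_A\to(0,1)$ of Baire class two, equal to $1/2$ at one of its continuity points, with $E_\phi(\xi)=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{The variational formula for all targets}]\label{typical}\

\begin{enumerate}
\item If $\Phi$ is tame, then for every $\Psi$ and every continuous $\xi:\Sigma_A\to\R^d$,
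$$
\dim_HE^*_\Phi(\xi)=\dim_HE_\Phi(\xi)=\dim_PE_\Phi(\xi)=\overline\D(\xi).
$$
\item Let $\X$ be rich and $d\ge1$. The elements of $\X^d$ which are not tame form a meagre set of infinite codimension. The non-tame functions are also meagre in $C(\Sigma_A,\R^d)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{The exceptional potentials}]\label{nonborel}
Suppose that $\Phi$ is not tame and that $L_\Phi$ is not a point. Then neither $\xi\mapsto\dim_HE_\Phi(\xi)$ nor $\xi\mapsto\dim_PE_\Phi(\xi)$ is a Borel function on $C(\Sigma_A,\R^d)$.
\end{theorem}

For these potentials, therefore, the dimension cannot be built from continuous functions of $\xi$ by countably many suprema, infima and limits.

\begin{remark}
(1) Without the term $E^*_\Phi(\xi)$, Theorem~\ref{typical}(1) follows at once from \cite{BQ}. The substance of the theorem is part (2).

\noindent(2) For $d=1$, generic H\"older functions are tame by a theorem of Morris \cite{Mo1}, and Contreras \cite{Co} showed that their maximizing measures are periodic. Gao and Shen \cite{GS} obtained zero entropy for analytic functions, not cohomologous to constants, over analytic expanding circle maps. For $d\ge2$ a continuum of directions must be treated at once, which genericity in each direction does not achieve. The expectation that extremal measures of typical vector-valued functions have low complexity is discussed by Bochi \cite{Bo}.

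\noindent(3) By \cite{Cu}, every almost additive potential is within $o(n)$, uniformly, of the Birkhoff sums of a continuous function. So $C(\Sigma_A,\R^d)$ accounts for all the sets $E_\Phi(\xi)$. This reduction loses the remainder, so it cannot be used for Theorem~\ref{speed}(1) and (3).
\end{remark}

\begin{remark}
(1) Speeds of convergence to a constant, for H\"older functions, were studied by Fan and Schmeling \cite{FS}. Proposition~\ref{track} below also allows lower order terms. For instance, $S_n\phi(x)=n\xi(x)+\sqrt n\,\zeta(x)+O(1)$ holds on a set of dimension at least $\D^\circ(\xi)$ if $\phi,\xi,\zeta$ are H\"older and $L_\phi$ has nonempty interior.

\noindent(2) Discontinuous targets are allowed in \cite{BQ} when the set of discontinuities has small dimension. Theorem~\ref{speed}(2) needs no such condition for targets of Baire class one.
\end{remark}

\section{Geometric results}\label{geom}

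\subsection{Conformal repellers}
Let $M$ be a compact Riemannian manifold or a Euclidean space. Let $(J,g)$ be a topologically mixing $C^1$ conformal repeller in $M$, not reduced to a point, with $\|Dg\|>1$ on $J$. For $0<\kappa<\infty$, $C^\kappa(M,\R^d)$ is the Banach space of maps with finite $C^\kappa$ norm.

\begin{theorem}\label{repeller}
There is a meagre set $\mathcal E\subset C^\kappa(M,\R^d)$ of infinite codimension such that \eqref{formula} holds on $(J,g)$ for every $\phi\notin\mathcal E$ and every continuous $\xi:J\to\R^d$. If $\xi$ is H\"older, the common value is also the Hausdorff dimension of $\{x\in J:\sup_n|S_n\phi(x)-n\xi(x)|<\infty\}$.
\end{theorem}

\subsection{Application to fixed points in the asymptotic average}
For a system $(J,g)$ with $J\subset\R^d$, let $\mathcal F(J,g)$ and $\mathcal F^*(J,g)$ be the sets of $x\in J$ for which $\sum_{k<n}(g^kx-x)$ is $o(n)$ and $O(1)$ respectively.

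Let $M=\R^d$ and $\kappa\ge1$. We call $\phi\in C^\kappa(\R^d,\R^d)$ a \emph{change of coordinates} if it is a diffeomorphism near $J$; this is an open condition. We then put $J_\phi=\phi(J)$ and $g_\phi=\phi\circ g\circ\phi^{-1}$. The set $\mathcal E$ does not depend on the target, so we may take $\xi=\phi$. This answers the question of \cite[Section 3.3]{BQ} for repellers in typical coordinates.

\begin{corollary}\label{fixed}
For every change of coordinates $\phi\notin\mathcal E$, the Hausdorff and packing dimensions of $\mathcal F(J_\phi,g_\phi)$ and of $\mathcal F^*(J_\phi,g_\phi)$ all equal
$$
\sup\Big\{\frac{h_\mu(g)}{\int\log\|Dg\|\,d\mu}:\mu\in\M(J,g),\ \int\phi\,d\mu\in J_\phi\Big\}.
$$
\end{corollary}

\begin{corollary}\label{torus}
Let $g(x)=(m_1x_1,\dots,m_dx_d)\bmod1$, with integers $m_i\ge2$. Then $\mathcal F^*([0,1]^d,g)$ is dense and has Hausdorff dimension $d$.
\end{corollary}

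\subsection{Application to harmonic measure}
Let $J$ be the product of two middle third Cantor sets, $\omega$ its harmonic measure, and $I$ the interval of local dimensions of $\omega$. Let $E_\omega(\alpha)$ be the set of points of local dimension $\alpha$.

\begin{corollary}\label{harmonic}
Let $\xi:J\to\ri I$ be H\"older. The points $x\in J$ such that $\omega(B(x,t))\asymp t^{\xi(x)}$ as $t\to0$ form a dense set of Hausdorff dimension $\sup_{\alpha\in\xi(J)}\dim_HE_\omega(\alpha)$.
\end{corollary}

\section{Proof of Theorem~\ref{speed}}

We choose each piece of orbit so as to correct the error made so far. This kind of control of Birkhoff sums is familiar; see for instance \cite{BBD}. Here the error is known only approximately, since it depends on letters not yet chosen.

\begin{proposition}\label{track}
Let $\alpha\in\ri L_\Phi$ and $s<\D(\alpha)$. There is $\eta>0$ with the following property. Let $\vartheta$ be a word, and let $F_n:\Sigma_A\to\R^d$ be bounded functions such that, for all large $n$,
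$$
F_{n+1}-F_n\in\aff L_\Phi\quad\text{and}\quad|F_{n+1}-F_n-\alpha|\le\eta\quad\text{on }[\vartheta].
$$
Put $r_n=1+\max_{k\le n}(\|\Phi\|_k+\|F_k\|_k)$. Then $\{x\in[\vartheta]:\phi_n(x)=F_n(x)+O(r_n)\}$ is nonempty and has Hausdorff dimension at least $s$.
\end{proposition}

\begin{proof}
Subtracting $n\alpha$ from $\phi_n$ and $F_n$, we assume $\alpha=0$. Then $H=\aff L_\Phi$ is a linear space.

If $T^Ny=y$ and $\mu_y$ is the invariant measure on this orbit, almost additivity gives $|\phi_N(y)-N\Phi_*(\mu_y)|\le C(\Phi)$. Every cylinder of length $n$ contains such a point with $N=n+p$. Hence the component of $\phi_n$ orthogonal to $H$ is $O(1+\|\Phi\|_n)$. On $[\vartheta]$, that of $F_n$ is eventually independent of $n$. After projecting, we may therefore assume that $\phi_n$ and $F_n$ take values in $H$.

\smallskip
\textbf{Step 1:} \emph{Blocks.}
Choose $\mu$ with $\Phi_*(\mu)=0$ and $h/\lambda>s$, where $h=h_\mu(T)$ and $\lambda=-\Psi_*(\mu)$. Choose $\rho>0$ such that $L_\Phi$ contains the closed ball of $H$ of radius $\rho$ about $0$, and $M_0$ such that $|\psi_n|\le M_0n$. Fix $\delta>0$ and $0<\eps<\delta\rho/6$ with
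$$
\frac{h-\eps}{\lambda'}>s,\qquad\text{where }\lambda'=\lambda+2\eps+M_0\delta.
$$

The measure $\mu$ is a limit of ergodic Markov measures whose entropies tend to $h$. Apply the Shannon--McMillan--Breiman and Kingman theorems to one of them. For all large $l$ we get a nonempty set $W$ of at least $e^{(h-\eps)l}$ words of length $l$ such that
$$
|\phi_l|\le\eps l\quad\text{and}\quad\psi_l\ge-(\lambda+\eps)l\quad\text{on }[w],\ w\in W.
$$
Let $k=\lceil\delta l\rceil$. Apply Theorem~\ref{known}(1) to a fine finite net of the sphere of radius $\rho$ in $H$. For large $l$ we get, for every unit vector $e\in H$, a word $u(e)$ of length $k$ with $|\phi_k-k\rho e|\le\eps l$ on $[u(e)]$. If $H=\{0\}$, we use instead one arbitrary word of length $k$, and Step 3 is not needed.

Fix a letter $a$ and form the block
$$
b(e,w)=a\,c\,u(e)\,c'\,w\,c''\qquad(w\in W),
$$
where $c,c',c''$ are joining words of length $p$ and $c''$ can be followed by $a$. There are finitely many blocks. They have length $q=k+l+3p+1$ and can be concatenated freely. Since $\delta\rho-3\eps>0$, we can fix $l$ so large that on each $[b(e,w)]$
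\begin{equation}\label{block}
\langle\phi_q,e\rangle\ge(\delta\rho-3\eps)l\ge C(\Phi)+2,\qquad\psi_q-C(\Psi)\ge-\lambda'l.
\end{equation}
We set $\eta=1/q$.

\smallskip
\textbf{Step 2:} \emph{Dimension.}
Extend $\vartheta$ to a word $\vartheta'$ which can be followed by $a$, and such that the hypothesis on $F_n$ holds for $n\ge|\vartheta'|$. Put $n_j=|\vartheta'|+jq$. Let $\Theta$ be any set of points
$$
x=\vartheta'\,b(e_1,w_1)\,b(e_2,w_2)\cdots
$$
in which every sequence $(w_j)\in W^\N$ occurs. By \eqref{block}, $\Psi[x|_{n_j}]\ge c_0\exp(-j\lambda'l)$ with $c_0>0$. So $x\mapsto(w_j)$ is a Lipschitz map onto $W^\N$, if sequences with exactly $j$ common initial terms are put at distance $\exp(-j\lambda'l)$. Hence
$$
\dim_H\Theta\ge\frac{\log\#W}{\lambda'l}>s.
$$

\smallskip
\textbf{Step 3:} \emph{Choice of the directions.}
Fix $(w_j)$. Once $x|_{n_j}$ is constructed, let $\widehat R_j$ be the value of $\phi_{n_j}-F_{n_j}$ at the chosen point of $[x|_{n_j}]$. Take a unit vector $e_{j+1}\in H$ with $\widehat R_j=-|\widehat R_j|e_{j+1}$. This defines $x$.

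The true error $R_j=\phi_{n_j}(x)-F_{n_j}(x)$ satisfies $|R_j-\widehat R_j|\le r_{n_j}$. Let $\Delta_j=R_{j+1}-R_j$. By \eqref{block} and $q\eta=1$, we have $\langle\Delta_j,e_{j+1}\rangle\ge1$. Also $|\Delta_j|\le K$ for a constant $K\ge1$. Therefore
$$
\langle R_j,\Delta_j\rangle\le-|\widehat R_j|+Kr_{n_j}\le-|R_j|+2Kr_{n_j},
$$
and $|R_{j+1}|^2\le|R_j|^2-2|R_j|+5K^2r_{n_j}$. Thus $|R_{j+1}|\le|R_j|$ whenever $|R_j|\ge3K^2r_{n_j}$, and in every case
\begin{equation}\label{control}
|R_{j+1}|\le\max\{|R_j|,\,4K^2r_{n_j}\}.
\end{equation}
As $(r_n)$ is nondecreasing, $R_j=O(r_{n_j})$. Between $n_j$ and $n_{j+1}$ the error changes by $O(1)$. So $\phi_n(x)=F_n(x)+O(r_n)$, and Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{speed}]
(1) If $\alpha=\xi(x)\in\ri L_\Phi$, apply Proposition~\ref{track} with $F_n=n\xi$ and with $\vartheta$ an arbitrarily long prefix of $x$.

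(2) Let $\alpha=\xi(x)$ and $s<\D(\alpha)$, and let $\eta$ be given by the proposition. Choose a cylinder $[\vartheta]$ on which $|\xi-\alpha|\le\eta$. Write $\xi=\lim\xi_k$ with $\xi_k$ continuous, and let $k(n)\to\infty$ so slowly that $\|\xi_{k(n)}\|_n\to0$. Let $\Pi$ be the nearest point projection onto $\overline B(\alpha,\eta)\cap\aff L_\Phi$, and put
$$
F_n(y)=\sum_{j=1}^n\Pi\,\xi_{k(j)}(x_{y|_j}).
$$
Then $\|F_n\|_n=0$, and $F_n/n\to\xi$ on $[\vartheta]$. The proposition applies with $r_n=o(n)$, so $\dim_HE_\Phi(\xi)\ge s$.

(3) The upper bound is Theorem~\ref{known}(1). For the lower bound, take $\alpha=0$ and $s<\D(0)$. Here $H=\R^d$. We use the same blocks, but choose the directions from right to left.

Fix $(w_j)\in W^\N$ and $N\ge1$. Start with any $y^N\in[a]$. For $j=N,\dots,1$, let $R_j=\phi_{(N-j)q}(y^j)$, where $\phi_0=0$. Choose $e_j$ with $R_j=-|R_j|e_j$, and put $y^{j-1}=b(e_j,w_j)y^j$. The error is now known exactly, so the computation leading to \eqref{control} gives $|R_j|\le4K^2$ for $0\le j\le N$. By almost additivity,
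$$
|\phi_{jq}(y^0)|\le|R_0|+|R_j|+C(\Phi)\le8K^2+C(\Phi)\qquad(j\le N).
$$
A limit point of $y^0$ as $N\to\infty$ is a concatenation of blocks which contains the prescribed words $w_j$, and along which $\phi_n$ is bounded. Step 2 applies to the set of these points.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

Put $\eps_n=v_n/n$. Choose $n_1<n_2<\cdots$ with $\eps_{n_1}\le1/4$, $\eps_{n_{j+1}}\le\eps_{n_j}/10$ and $v_{n_{j+1}}\ge10v_{n_j}$.

\smallskip
(1) Let $\xi_0=1/2$ and $\xi_j=\xi_{j-1}\pm\eps_{n_j}$, with the plus sign exactly where $S_{n_j}\phi\le n_j\xi_{j-1}$. Then $\xi_j$ depends on the first $n_j$ letters, and $|S_{n_j}\phi-n_j\xi_j|\ge v_{n_j}$. The limit $\xi$ takes values in $(0,1)$ and satisfies $|\xi-\xi_j|\le\eps_{n_j}/9$. Hence $|S_{n_j}\phi-n_j\xi|\ge v_{n_j}/2$ everywhere. If $j$ is the first index with $n_j>n$, then $\|\xi\|_n\le3\eps_{n_j}\le3v_n/n$.

\smallskip
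(2) Let $\xi(x)=\sqrt2/4+\sum_{n\ge1}x_n4^{-n}$. We claim that
\begin{equation}\label{wander}
(k,x)\mapsto T^kx\quad\text{is injective on }\{0,1,2,\dots\}\times E_\phi(\xi).
\end{equation}
Indeed, if $T^kx=T^{k'}x'$, then $x$ and $x'$ have the same frequency of ones. So $\xi(x)=\xi(x')$, and $x=x'$. If $k\ne k'$, then $x$ is eventually periodic. Its frequency is then rational while $\xi(x)$ is irrational, which is impossible.

We shall construct continuous functions $u_j$ with $|u_j|\le v_{n_j}$ and $|u_j-u_j\circ T|\le2\eps_{n_j}$, and put
$$
f_j=\phi+\sum_{i=1}^j(u_i-u_i\circ T),\qquad f=\lim_jf_j.
$$
Since $|u_i-u_i\circ T^n|\le2\min\{v_{n_i},n\eps_{n_i}\}$, summing geometric series gives
\begin{equation}\label{close}
\|S_nf-S_n\phi\|_\infty\le5v_n,\qquad\|S_{n_j}f-S_{n_j}f_j\|_\infty\le v_{n_j}/4.
\end{equation}
In particular $L_f=[0,1]$ and $\|S_nf\|_n\le10v_n$. Consider the compact subsets of $E_\phi(\xi)$
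$$
K_j=\{x:|S_n\phi(x)-n\xi(x)|\le6v_n\text{ for all }n\ge j\}.
$$

Suppose that $f_{j-1}$ is defined, and write $n=n_j$. Approximating $R=S_nf_{j-1}-n\xi$ by a locally constant function, split $K_j$ into disjoint compact sets $K^+$ and $K^-$ with $\pm R\ge-v_n/4$ on $K^\pm$. By \eqref{wander}, the compact sets $T^kK^+$ and $T^kK^-$, $0\le k\le3n$, are pairwise disjoint. Let $U^\pm$ be a clopen set containing $T^nK^\pm$ and missing all the other sets of this list. Define
$$
t^\pm(x)=\max_{0\le k\le2n}\Big(1-\frac{|k-n|}n\Big)\mathbf 1_{U^\pm}(T^kx),\qquad u_j=v_n(t^+-t^-).
$$
We have $0\le t^\pm\le1$ and $|t^\pm-t^\pm\circ T|\le1/n$, so $u_j$ satisfies the required bounds. For $x\in K^\pm$ we have $u_j(x)=\pm v_n$ and $u_j(T^nx)=0$. Hence $|S_nf_j-n\xi|\ge3v_n/4$ on $K_j$, and by \eqref{close},
\begin{equation}\label{far}
|S_{n_j}f-n_j\xi|\ge v_{n_j}/2\quad\text{on }K_j.
\end{equation}
If $\limsup_n|S_nf(x)-n\xi(x)|/v_n<1/2$, then \eqref{close} puts $x$ in $K_j$ for all large $j$. This contradicts \eqref{far}.

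\smallskip
(3) The set $Z=\{\limsup_nS_n\phi/n\ge1/2\}$ is a $G_\delta$. Put $\xi(x)=\frac12-\sum_nx_n4^{-n}$ on $Z$, and $\xi(x)=\frac12+\sum_nx_n4^{-n}$ elsewhere. This function has Baire class two and is continuous at $0^\infty$. If the frequency of ones in $x$ exists and is at least $1/2$, then $\xi(x)<1/2$. If it is less than $1/2$, then $\xi(x)\ge1/2$. So $E_\phi(\xi)=\emptyset$.
\qed

\section{Proof of Theorem~\ref{typical}}

For a real continuous function $f$ let $\beta(f)=\max\{\int f\,d\mu:\mu\in\M(\Sigma_A,T)\}$. An invariant measure $\nu$ is \emph{$\tau$-maximizing} for $f$ if $\int f\,d\nu\ge\beta(f)-\tau$, and \emph{maximizing} if this holds with $\tau=0$.

\subsection{Periodic orbits near a subshift of positive entropy}
The next proof is the counting argument of Bressaud and Quas \cite{BrQ}, with the addition of a set of words to be escaped.

\begin{lemma}\label{orbit}
Let $Y\subset\Sigma_A$ be a subshift of topological entropy $h>0$. Let $K\ge2$ be an integer and $\eps>0$. For all large $n$, and for every set $\mathcal B$ of at most $e^{hn/2}$ words of length $n$, there is a periodic point $y\in\Sigma_A$ such that
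\begin{itemize}
\item its period is at most $e^{\eps n}$, and $y|_n\notin\mathcal B$;
\item all its subwords of length $Kn$ occur in $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V_N$ be the number of words of length $N$ occurring in $Y$. By submultiplicativity, $e^{hN}\le V_N\le e^{hN+o(N)}$. Put $N=Kn$ and $V=V_N$. Consider the directed graph on these $V$ words, with an edge $u\to v$ when $uv$ occurs in $Y$. Mark the vertices whose prefix of length $n$ is in $\mathcal B$. For large $n$, their number $R$ satisfies
$$
R\le e^{hn/2}V_{N-n}\le e^{hN}/6.
$$

Let $t=\lceil6Ve^{-hN}\rceil=e^{o(n)}$. Suppose that no unmarked vertex lies on a closed path of length at most $2t$. Then the unmarked vertices of a path with $t$ vertices are distinct. Moreover, two unmarked vertices appear in the same order in all such paths containing both. A path with $t$ vertices is therefore determined by the positions of its unmarked vertices, the \emph{set} of these vertices, and the sequence of its marked vertices. Since $\binom Vj\le V^j/j!\le e^t(V/t)^j$, the number of such paths is at most
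$$
\sum_{j=0}^t\binom tj\binom VjR^{t-j}\le e^t\Big(R+\frac Vt\Big)^t\le\Big(\frac e3\Big)^te^{hNt}<e^{hNt}.
$$
But each of the $V_{Nt}\ge e^{hNt}$ words of length $Nt$ of $Y$ gives a different path. This is a contradiction.

So some closed path of length at most $2t$ starts at an unmarked vertex. Repeating it gives a point $y$ of period at most $2tN=e^{o(n)}$, with $y|_n\notin\mathcal B$. A subword of $y$ of length $N$ lies within two consecutive vertices, so it occurs in $Y$.
\end{proof}

From now on $\X$ is rich, with constants $\theta$ and $B$. An \emph{$(n,k)$-configuration} consists of functions $\gamma_1,\dots,\gamma_k\in\G_n$ and invariant probability measures $\nu_0,\dots,\nu_k$, each carried by a periodic orbit of period at most $e^n$, such that
\begin{equation}\label{triangular}
\int\gamma_i\,d\nu_i\ge e^{-n}\quad\text{and}\quad\int\gamma_i\,d\nu_j=0\qquad(0\le j<i\le k).
\end{equation}
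It is \emph{$\tau$-maximizing} for $f$ if all the $\nu_j$ are.

\begin{lemma}\label{ties}
Suppose that $f\in C_\theta$ has a maximizing measure of positive entropy. Let $k\ge1$ and $K\ge2$. For all large $n$, some $(n,k)$-configuration is $\theta^{Kn/2}$-maximizing for $f$.
\end{lemma}

\begin{proof}
We recall the classical construction of a subaction (see \cite{Sa,Bo}). Closing words into periodic orbits shows that $S_nf-n\beta(f)$ is bounded above, uniformly in $n$. So
$$
u(x)=\sup\{S_nf(y)-n\beta(f):n\ge0,\ T^ny=x\}
$$
is bounded, and $\|u\|_n\le\sum_{j>n}\|f\|_j$ for $n\ge1$. The function $\bar f=f+u-u\circ T-\beta(f)$ belongs to $C_\theta$ and is nonpositive. It vanishes on the support $Y$ of the given maximizing measure, and $Y$ has entropy $h>0$.

If all subwords of length $Kn$ of a periodic point occur in $Y$, then $\bar f\ge-\|\bar f\|_{Kn}$ along its orbit. For large $n$, the measure on this orbit is thus $\theta^{Kn/2}$-maximizing.

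Put $\eps=\min\{1,h/4\}$. We choose periodic points $y_0,\dots,y_k$ successively by Lemma~\ref{orbit}. When choosing $y_i$, we let $\mathcal B$ consist of the words $w$ of length $n$ such that some $\gamma\in\G_n$ is positive both at a point of $[w]$ and at a point of one of the earlier orbits. By (R2), $\#\mathcal B\le kBe^{\eps n}\le e^{hn/2}$ for large $n$.

By (R1) there is $\gamma_i\in\G_n$ with $\gamma_i(y_i)=1$. Since $y_i|_n\notin\mathcal B$, the function $\gamma_i$ vanishes on the earlier orbits. The measures on the orbits of $y_0,\dots,y_k$ therefore satisfy \eqref{triangular}.
\end{proof}

\subsection{Multiple ties are unlikely}
Let $a_n=(2B^2)^{-n}$, and let the $t_{n,\gamma}$ be independent, with $t_{n,\gamma}$ uniform on $[-a_n,a_n]$. Put
$$
G=\sum_{n\ge1}\sum_{\gamma\in\G_n}t_{n,\gamma}\,\gamma .
$$
The $n$th inner sum has norm at most $2^{-n}$. So the law of $G$ is symmetric and has compact support in $\X$, and this support contains $0$. Random series were used to separate maximizing orbits by Bochi and Zhang \cite{BZ}, and the convexity of $\beta$ is the basis of Morris's theorem on prevalent uniqueness \cite{Mo2}.

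\begin{proposition}\label{scalar}
Let $\K\subset\X$ be compact, with finite upper box dimension. Almost surely, no function of $\K+G$ has a maximizing measure of positive entropy.
\end{proposition}

\begin{proof}
Fix an integer $k$ with $k-1>\overline{\dim}_B\K$. Put $B_1=2^kB^{3k}e^{2k^2}$, and fix an integer $K\ge2$ with $B_1\theta^{K/2}<1$. Write $\tau=\theta^{Kn/2}$. Let $\K_n\subset\K$ be a $\tau$-net of $\K$ for the uniform norm, with $O(\tau^{1-k})$ elements. Implied constants do not depend on $n$.

Let $A_n$ be the event that some $(n,k)$-configuration is $3\tau$-maximizing for some function of $\K_n+G$. It is a finite union of closed events. By Lemma~\ref{ties}, if the conclusion fails, then $A_n$ occurs for all large $n$. It is thus enough to prove that $\mathbb P(A_n)\to0$.

Fix $f\in\K_n$ and $\gamma_1,\dots,\gamma_k\in\G_n$. By \eqref{triangular} we may assume the $\gamma_i$ distinct. Condition on all coefficients of $G$ other than $t=(t_{n,\gamma_i})_{1\le i\le k}$. Then $f+G=f_0+\sum_it_i\gamma_i$ with $f_0$ fixed. For $t\in\R^k$ put
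$$
Q(t)=\beta\Big(f_0+\sum_it_i\gamma_i\Big).
$$
Call $t$ \emph{bad} if some configuration with these functions $\gamma_i$ is $3\tau$-maximizing for $f_0+\sum_it_i\gamma_i$.

Let $t$ be bad, and let $z_j=(\int\gamma_i\,d\nu_j)_{1\le i\le k}\in[0,1]^k$ for such a configuration. Testing $Q(t')$ against $\nu_j$ gives
\begin{equation}\label{subgradient}
Q(t')\ge Q(t)+\langle z,t'-t\rangle-3\tau\qquad(t'\in\R^k)
\end{equation}
for $z=z_j$, and hence for all $z$ in the convex hull of $z_0,\dots,z_k$.

By \eqref{triangular}, $z_0=0$, and the matrix with columns $z_1,\dots,z_k$ is triangular with determinant at least $e^{-kn}$. Its norm is at most $k$, so its least singular value is at least $k^{1-k}e^{-kn}$. The convex hull therefore contains a closed ball of radius $2\rho$, where $\rho=c_ke^{-kn}$ and $c_k>0$ depends only on $k$. Fix a $\rho$-net $Z$ of $[0,1]^k$ with $O(\rho^{-k})$ points, independently of $t$. The hull contains the closed ball of radius $\rho$ about some $z(t)\in Z$. Maximizing \eqref{subgradient} over this ball gives
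$$
Q(t')\ge Q(t)+\langle z(t),t'-t\rangle+\rho|t'-t|-3\tau .
$$

Suppose that $t$ and $t'$ are both bad and $z(t)=z(t')$. Adding the two corresponding inequalities yields $|t-t'|\le3\tau/\rho$. So the bad set is covered by $O(\rho^{-k})$ sets of diameter at most $3\tau/\rho$, and its conditional probability is $O(\rho^{-2k}a_n^{-k}\tau^k)$. This bound covers all choices of the periodic orbits at once.

Summing over $f\in\K_n$ and over the at most $B^{kn}$ tuples $(\gamma_i)$, we obtain
$$
\mathbb P(A_n)=O\big(\tau^{1-k}B^{kn}\rho^{-2k}a_n^{-k}\tau^k\big)=O\big((B_1\theta^{K/2})^n\big),
$$
which tends to $0$.
\end{proof}

\subsection{End of the proof}
(1) The subshift has positive entropy, so tameness forces $\partial L_\Phi\ne L_\Phi$, that is, $\aff L_\Phi=\R^d$. As $\D=0$ on $\partial L_\Phi$, we have $\D^\circ(\xi)=\overline\D(\xi)$. Theorems~\ref{speed}(1) and \ref{known}(2) give the equalities.

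\smallskip
(2) An invariant measure $\mu$ satisfies $\int\phi\,d\mu\in\partial L_\phi$ if and only if it is maximizing for $\langle v,\phi\rangle$ for some $v$ with $\max_i|v_i|=1$. For $1\le i\le d$, $\sigma=\pm1$ and $j\ge1$, let $\mathcal E_{i,\sigma,j}$ be the set of $\phi$ such that, for some $v\in[-1,1]^d$ with $v_i=\sigma$, the function $\langle v,\phi\rangle$ has a maximizing measure of entropy at least $1/j$. These sets are closed for the uniform norm, by compactness and upper semi-continuity of entropy. Their union $\mathcal E$ is the set of non-tame functions.

Let $\mathbf G=(G^1,\dots,G^d)$ consist of independent copies of $G$. Let $\K\subset\X^d$ be compact, with finite upper box dimension. The event that $\K+\mathbf G$ meets $\mathcal E_{i,\sigma,j}$ is closed. Condition on the $G^l$, $l\ne i$. The set
$$
\K'=\Big\{\langle v,\phi\rangle+\sum_{l\ne i}v_lG^l:\phi\in\K,\ v\in[-1,1]^d,\ v_i=\sigma\Big\}
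$$
is a Lipschitz image of $\K\times[-1,1]^{d-1}$, so it is compact with finite upper box dimension. We have $\langle v,\phi+\mathbf G\rangle\in\K'+\sigma G^i$, and $\sigma G^i$ has the law of $G$. By Proposition~\ref{scalar} and Fubini's theorem, the event has probability zero. Thus $\mathcal E$ has infinite codimension.

Since $0$ is in the support of the law of $\mathbf G$, tame functions are dense in $\X^d$. Taking $\X=C_\theta$, they are also dense in $C(\Sigma_A,\R^d)$. In both spaces the closed sets $\mathcal E_{i,\sigma,j}$ are therefore nowhere dense.
\qed

\section{Proof of Theorem~\ref{nonborel}}

Let $\Omega=\{0,1\}^\N$, and let $\Omega_0$ be the set of sequences with finitely many ones. A theorem of Hurewicz states that $\{C:C\subset\Omega_0\}$ is not Borel in the space of nonempty compact subsets of $\Omega$ with the Hausdorff metric \cite[Section 27.B]{Ke}. We reduce to this statement.

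Choose $\alpha\in\partial L_\Phi$ with $\D(\alpha)>0$, and a vector $v$ with $\alpha+tv\notin L_\Phi$ for all $t>0$. The Borel set $E_\Phi(\alpha)$ has positive Hausdorff dimension, so it contains a compact set $\Theta$ of positive dimension \cite{Ho}. Choose also $\alpha'\in L_\Phi\setminus\{\alpha\}$ and $y\in E_\Phi(\alpha')$.

For $\omega\in\Omega$ put $l_k=\lfloor4^k/(1+\omega_1+\dots+\omega_k)\rfloor$. For $x\in\Theta$, define $\pi(\omega,x)$ by modifying $x$ as follows, for every $k$ with $4^k\ge4p+4$. Write $y|_{l_k}$ in the positions $4^k+1,\dots,4^k+l_k$, and restore admissibility by changing $p$ letters on each side, according to a fixed table of joining words. The map $\pi:\Omega\times\Theta\to\Sigma_A$ is continuous. Write $x'=\pi(\omega,x)$.

Suppose that $\omega\in\Omega_0$. Then $l_k/4^k$ has a positive limit, and $\phi_{l_k}(T^{4^k}x')=l_k\alpha'+o(4^k)$. If $x'$ were in $E_\Phi(\alpha)$, almost additivity would make this quantity $l_k\alpha+o(4^k)$. Hence $x'\notin E_\Phi(\alpha)$.

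Suppose that $\omega\notin\Omega_0$. Then the modified positions up to $n$ form $O(\log n)$ intervals of total length $o(n)$. Since $\|\Phi\|_l=o(l)$, we get $\phi_n(x')=\phi_n(x)+o(n)$, so $x'\in E_\Phi(\alpha)$. Moreover $\dim_H\pi(\omega,\Theta)>0$. Otherwise, for each $\eps>0$, this set could be covered by arbitrarily long cylinders $[w]$ with $\sum e^{-\eps|w|}\le1$. The preimage of each $[w]$ is covered by at most $e^{\eps|w|}$ cylinders of the same length. These cover $\Theta$ and satisfy $\sum e^{-2\eps|w|}\le1$, which would give $\dim_H\Theta=0$.

For a nonempty compact set $C\subset\Omega$ put
$$
\xi_C(x)=\alpha+d_\Psi\big(x,\pi(C\times\Theta)\big)\,v.
$$
The map $C\mapsto\xi_C$ is continuous. By the choice of $v$ and Theorem~\ref{known}(1),
$$
E_\Phi(\xi_C)=\pi(C\times\Theta)\cap E_\Phi(\alpha).
$$
This set is empty if $C\subset\Omega_0$, and has positive Hausdorff and packing dimensions otherwise. By Hurewicz's theorem, neither dimension is a Borel function of the target.
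\qed

\section{Proofs of the results of Section~\ref{geom}}

\begin{proof}[Proof of Theorem~\ref{repeller}]
Let $4\rho_0$ be an expansivity constant of $g$ on $J$. Take a Markov partition into $m$ sets of diameter less than $\rho_0$, with coding map $\chi:\Sigma_A\to J$. Let $\Psi$ be generated by $-\log\|Dg\|\circ\chi$. By \cite[Section 3.1]{BQ}, $\chi$ is Lipschitz for $d_\Psi$, and $\dim_HE=\dim_H\chi^{-1}(E)$ for all $E\subset J$. The map $\chi$ is finite-to-one, so it maps $\M(\Sigma_A,T)$ onto $\M(J,g)$ and preserves entropy. Composition with $\chi$ maps $C^\kappa(M,\R)$ boundedly into some $C_\theta$. The theorem will thus follow from Theorem~\ref{typical} once we know that $C^\kappa(M,\R)$ is rich.

Let $\Lambda\ge2$ be a Lipschitz constant of $g$ on $J$, and put $\rho_n=\rho_0\Lambda^{-n}$. We claim that a ball of radius $\rho_n$ meets at most $m$ of the sets $\chi([w])$, $|w|=n$. Suppose that it meets $\chi([w])$ and $\chi([w'])$, where $w$ and $w'$ end with the same letter. For any admissible continuation $y$, the orbits of $\chi(wy)$ and $\chi(w'y)$ stay within $4\rho_0$ for $n$ steps and then coincide. So these two points are equal, and $\chi([w])=\chi([w'])$. The images of distinct cylinders of the same length have nonempty disjoint interiors in $J$. Hence $w=w'$, which proves the claim.

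Take a maximal $\rho_n/4$-separated subset of $J$. For each of its points, choose a smooth function with values in $[0,1]$, equal to $1$ within distance $\rho_n/4$ of the point, vanishing from distance $\rho_n/2$ on, and of norm $O(\rho_n^{-\kappa})$. These $O(\rho_n^{-\dim M})$ functions form $\G_n$. Condition (R1) holds by maximality. The functions which are positive at $\chi(x)$ vanish outside $B(\chi(x),\rho_n)$, so the claim gives (R2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
For $x\in J$ we have $\sum_{k<n}(g_\phi^k\phi(x)-\phi(x))=S_n\phi(x)-n\phi(x)$, and $\phi$ is bi-Lipschitz on $J$. Apply Theorem~\ref{repeller} with $\xi=\phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{torus}]
The set in question is a product, and the Hausdorff dimension of a product is at least the sum of those of its factors. So we may take $d=1$. On the full shift on $m=m_1$ digits, let $\chi(x)=\sum_nx_nm^{-n}$, $\phi=\xi=\chi$ and $\psi_n=-n\log m$. Then $L_\phi=[0,1]$, the sequence $r_n$ is bounded, and the uniform Bernoulli measure gives $\D(1/2)=1$.

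By Theorem~\ref{speed}(1), $E^*_\phi(\xi)$ is dense and has dimension $1$. Apart from $0^\infty$ and $(m-1)^\infty$, it contains no expansion of an $m$-adic rational, because such an expansion has average $0$ or $1$. Along the orbits of its other points $\chi\circ T=g\circ\chi$, so their images lie in $\mathcal F^*([0,1],g)$. The map $\chi$ is onto and preserves Hausdorff dimension, which gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{harmonic}]
The set $J$ is bi-Lipschitz to the full shift on four letters with $\psi_n=-n\log3$. Harmonic measure is comparable to a Gibbs measure: there is a H\"older function $\phi$ with $\omega(B(x,3^{-n}))\asymp\exp S_n\phi(x)$ (see \cite[Section 3.4]{BQ} and the reference given there). So the required estimate at $x$ means that $S_n\phi(x)+n\xi(x)\log3$ is bounded. Apply Theorems~\ref{speed}(1) and \ref{known} to the target $-\xi\log3$.
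\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ} J. Barral and Y.-H. Qu, \emph{Localized asymptotic behavior for almost additive potentials}, Discrete Contin. Dyn. Syst. 32 (2012); arXiv:1104.1442.

\bibitem{BD} L. Barreira and P. Doutor, \emph{Almost additive multifractal analysis}, J. Math. Pures Appl. 92 (2009).

\bibitem{BSS} L. Barreira, B. Saussol and J. Schmeling, \emph{Higher-dimensional multifractal analysis}, J. Math. Pures Appl. 81 (2002).

\bibitem{Bo} J. Bochi, \emph{Ergodic optimization of Birkhoff averages and Lyapunov exponents}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem{BBD} J. Bochi, C. Bonatti and L. J. D\'iaz, \emph{Robust criterion for the existence of nonhyperbolic ergodic measures}, Comm. Math. Phys. 344 (2016).

\bibitem{BZ} J. Bochi and Y. Zhang, \emph{Ergodic optimization of prevalent super-continuous functions}, Int. Math. Res. Not. (2016).

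\bibitem{BrQ} X. Bressaud and A. Quas, \emph{Rate of approximation of minimizing measures}, Nonlinearity 20 (2007).

\bibitem{Co} G. Contreras, \emph{Ground states are generically a periodic orbit}, Invent. Math. 205 (2016).

\bibitem{Cu} N. Cuneo, \emph{Additive, almost additive and asymptotically additive potential sequences are equivalent}, Comm. Math. Phys. 377 (2020); arXiv:1909.08643.

\bibitem{FFW} A.-H. Fan, D.-J. Feng and J. Wu, \emph{Recurrence, dimension and entropy}, J. London Math. Soc. 64 (2001).

\bibitem{FS} A.-H. Fan and J. Schmeling, \emph{On fast Birkhoff averaging}, Math. Proc. Cambridge Philos. Soc. 135 (2003).

\bibitem{FLW} D.-J. Feng, K.-S. Lau and J. Wu, \emph{Ergodic limits on the conformal repellers}, Adv. Math. 169 (2002).

\bibitem{GS} R. Gao and W. Shen, \emph{Low complexity of optimizing measures over an expanding circle map}, preprint, 2022.

\bibitem{Ho} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. 70 (1995).

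\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Mo1} I. D. Morris, \emph{Maximizing measures of generic H\"older functions have zero entropy}, Nonlinearity 21 (2008).

\bibitem{Mo2} I. D. Morris, \emph{Prevalent uniqueness in ergodic optimisation}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem{Sa} S. V. Savchenko, \emph{Cohomological inequalities for finite topological Markov chains}, Funct. Anal. Appl. 33 (1999).

\bibitem{TWWX} B. Tan, B.-W. Wang, J. Wu and J. Xu, \emph{Localized Birkhoff average in beta dynamical systems}, Discrete Contin. Dyn. Syst. 33 (2013).

\bibitem{Wo} C. Wolf, \emph{A shift map with a discontinuous entropy function}, Discrete Contin. Dyn. Syst. 40 (2020); arXiv:1803.02440.

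\end{thebibliography}

\end{document}
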